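\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\del{\partial}
\def\ep{\varepsilon}
\def\GH{\mathrm{GH}}
\def\CZ{\mathrm{CZ}}
\def\sing{\mathrm{sing}}

\begin{document}
\pagestyle{plain}

\title{Short proofs of the asymptotic formula for capacities of star-shaped toric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Irie's formula for $\lim_{k\to\infty}c_k/k$, where $c_k$ is the $k$-th capacity of his conjectural chain model for a star-shaped toric domain in $\C^2$. By a second short argument, which uses no chain model, we prove the same formula for the Gutt-Hutchings capacities, unconditionally and in every dimension.
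\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, and let $\mu(z):=(\pi|z_1|^2,\ldots,\pi|z_n|^2)$ be the moment map of $\C^n$. Let $\mathscr S^n$ be the collection of sets
\[
\Omega=\{x\in(\R_{\ge0})^n\mid f(x)\le1\},
\]
where $f$ is homogeneous of degree one, and is smooth and positive away from the origin. The star-shaped toric domains are the sets $X_\Omega:=\mu^{-1}(\Omega)$ with $\Omega\in\mathscr S^n$. We put
\[
a(\Omega):=\max_{x\in\Omega}\,\min_j x_j .
\]

Gutt and Hutchings \cite{GH} constructed capacities $c^\GH_k$ from equivariant symplectic homology, and showed that $c^\GH_k(X_\Omega)/k$ converges for a class of domains which includes the convex and the concave toric ones. For general $\Omega\in\mathscr S^2$, Irie \cite{Irie} defined numbers $c_k(\Omega)$ by means of an explicit chain complex. He proved that $c_k(\Omega)/k\to a(\Omega)$ (\cite{Irie} Corollary 3.6), and he stated a conjecture on this complex which implies $c_k(\Omega)=c_k^\GH(X_\Omega)$. His proof uses a spectral sequence and generic perturbations to compute $c_k$ for all concave and all weakly convex $\Omega$, and then compares a general $\Omega$ with these.

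Li and Zhang \cite{LZ} recently carried this method over to capacities defined by microlocal sheaves. For arbitrary open toric domains they bound the $k$-th of these capacities between $ka(\Omega)$ and $(k+n-1)a(\Omega)$. Their identification of these capacities with $c_k^\GH$ again rests on a conjecture. Faisal and Li \cite{FL} proved by string topology that $c_k^\GH/k$ is at least the Lagrangian capacity, which gives the lower bound $ka(\Omega)$ when $\Omega$ contains the diagonal point $(a(\Omega),\ldots,a(\Omega))$.

The purpose of this note is to prove directly that
\[
ka(\Omega)\le c_k(\Omega)\le(k+1)a(\Omega)\qquad(\Omega\in\mathscr S^2)
\]
and
\[
ka(\Omega)\le c_k^\GH(X_\Omega)\le(k+n-1)a(\Omega)\qquad(\Omega\in\mathscr S^n).
\]
The first line gives Irie's theorem. The second shows that its consequence for the Gutt-Hutchings capacities holds without any conjecture. We do not prove Irie's conjecture itself.

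The two remaining sections are independent of each other. Section 2 proves the first line from the definition of the complex: we count points on the two sides of a line for the lower bound, and write down one cycle for the upper bound. Section 3 proves the second line from the axioms of \cite{GH} and standard properties of the mean index. The new idea there is to enlarge a domain until it contains large balls, in such a way that no new orbit of the relevant index has small action.

{\bf Conventions.} Chains have coefficients in $\Q$. The letter $k$ denotes a positive integer, and $f$ denotes the function defining $\Omega$.

\section{The chain model}

\subsection{Definition of the complex and its capacities}

We recall the definitions of \cite{Irie}. Fix $\Omega\in\mathscr S^2$. For $m\in M:=\Z^2\setminus(\Z_{\le0})^2$ and $0<b\le\infty$, put
\[
U:=(\R_{>0})^2\setminus\Omega,\qquad U^b_m:=\{x\in U\mid m\cdot x<b\}.
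\]
For $0<\delta<b\le\infty$, put
\[
C^{[\delta,b)}_*:=\bigoplus_{m\in M}\ \bigoplus_{i=0,1}C^\sing_{*+1-i-2(m_1+m_2)}(U^b_m,U^\delta_m)\otimes e_i .
\]
The differential of an element $y=\sum y_{m_1,m_2,i}\otimes e_i$ of degree $|y|$ is given by
\begin{equation}\label{eq_d}
\begin{aligned}
(\del y)_{m_1,m_2,0}&=\del^\sing y_{m_1,m_2,0},\\
(\del y)_{m_1,m_2,1}&=\del^\sing y_{m_1,m_2,1}+(-1)^{|y|}\,(m_2\,y_{m_1+1,m_2,0}-m_1\,y_{m_1,m_2+1,0}).
\end{aligned}
\end{equation}

\begin{defn}
The number $c_k(\Omega)$ is the infimum of those $b$ for which the natural map
\begin{equation}\label{eq_map}
\varprojlim_{\delta\to0}H_{2k+1}(C^{[\delta,b)})\to\varprojlim_{\delta\to0}H_{2k+1}(C^{[\delta,\infty)})
\end{equation}
is nonzero.
\end{defn}

\subsection{Detecting homology classes}

From now on we assume $\delta\max|\nabla f|<1$. If $y$ has degree $2k+1$, then $y_j:=y_{j,k+1-j,0}$ is a $0$-chain. The \emph{mass} of a $0$-chain is the sum of its coefficients.

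\begin{lem}\label{lem_mass}
\begin{itemize}
\item[(i):] $U^\delta_m$ is empty if $m_1,m_2>0$, and is contractible for all other $m\in M$.
\item[(ii):] A cycle $y\in C^{[\delta,\infty)}_{2k+1}$ is a boundary if and only if each of $y_1,\ldots,y_k$ has mass zero.
\end{itemize}
\end{lem}

\begin{proof}
(i): If $m_1,m_2>0$ and $x\in U$, then
\[
\delta<\delta f(x)=\delta\,\nabla f(x)\cdot x\le x_1+x_2\le m\cdot x .
\]
In the other cases we may assume $m_1\ge1$ and $m_2\le0$, by symmetry. The ray through $(t,1)$, $t>0$, meets $U^\delta_m$ in an open interval, which is nonempty exactly when $m_1t+m_2-\delta f(t,1)<0$. The left side is negative at $t=0$ and has positive derivative. So the open set $U_m^\delta$ is fibered in intervals over an interval, and is contractible.

(ii): Let $D$ be the complex with one generator of degree $2(m_1+m_2)-1+i$ for each $m\in(\Z_{>0})^2$ and $i\in\{0,1\}$, and with differential \eqref{eq_d} without the terms $\del^\sing$. Taking masses of the $0$-chains indexed by $(\Z_{>0})^2$ defines a chain map $C^{[\delta,\infty)}\to D$. In both complexes the terms with $i=1$ form a subcomplex. Since $U$ is contractible, (i) shows that our map is a quasi-isomorphism on these subcomplexes and on the quotients. Hence it is a quasi-isomorphism. Finally $\del D_{2k+2}=0$, because all generators of even degree have $i=1$.
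\end{proof}

\subsection{Estimates of the capacities}

The recursion in the next proof is the one in \cite{Irie} Corollary 2.9 and Proposition 3.5. The point is that it can be applied to $\Omega$ itself, with no convexity.

\begin{thm}\label{thm_chain}
Every $\Omega\in\mathscr S^2$ satisfies $ka(\Omega)\le c_k(\Omega)\le(k+1)a(\Omega)$.
\end{thm}

\begin{proof}
\emph{Lower bound.} Choose $w\in\Omega$ with $\min\{w_1,w_2\}=a(\Omega)$, and let $\delta<b\le ka(\Omega)$. A point $tw$ of $U$ has $t>1$, so the line $\R w$ misses $U^b_{j,k-j}$ for $0\le j\le k$.

Let $y\in C^{[\delta,b)}_{2k+1}$ be a cycle. For $1\le j\le k$, the chain $y_j$ lies in $U^b_{j,k+1-j}\subset U^b_{j,k-j}$ and so avoids the line. Let $\beta_j$ be the mass of its part above the line. By \eqref{eq_d}, the chain $(k-j)y_{j+1}-jy_j$ is a boundary in $U^b_{j,k-j}$ modulo $U^\delta_{j,k-j}$. For $0\le j<k$ the latter set has no point above the line: by Lemma \ref{lem_mass} (i) it is empty if $j>0$, while $U^\delta_{0,k}$ is connected and contains $(R,\delta/2k)$ for all large $R$. Since no path in $U^b_{j,k-j}$ crosses the line, we get
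\[
k\beta_1=0,\qquad (k-j)\beta_{j+1}=j\beta_j\quad(1\le j<k).
\]
Thus all $\beta_j$ vanish. The symmetric argument, descending from $j=k$, shows that the masses below the line vanish too. By Lemma \ref{lem_mass} (ii), the map \eqref{eq_map} is zero.

\emph{Upper bound.} Let $t>a(\Omega)$ and $b>(k+1)t$. All points whose two coordinates are at least $t$ belong to $U$. In particular $q:=(t,t)$ belongs to $U^b_{j,k+1-j}$. Fix $R>t$ with $\Omega\subset[0,R)^2$. Let $\gamma$ be the broken line from $(R,\delta/2k)$ to $(R,t)$ to $q$. It lies in $U^b_{0,k}$ and starts in $U^\delta_{0,k}$. Its mirror image $\gamma'$ in the diagonal lies in $U^b_{k,0}$ and starts in $U^\delta_{k,0}$. Define $y\in C^{[\delta,b)}_{2k+1}$ by
\[
y_j:=(j-1)!\,(k-j)!\,[q]\quad(1\le j\le k),\qquad y_{0,k,1}:=k!\,\gamma,\qquad y_{k,0,1}:=-k!\,\gamma',
\]
all other components being zero. We have $(k-j)y_{j+1}=jy_j$ for $1\le j<k$, and $ky_1=ky_k=k!\,[q]$. So $y$ is a cycle by \eqref{eq_d}.

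Decreasing $\delta$ only prolongs $\gamma$ and $\gamma'$ inside $U^\delta_{0,k}$ and $U^\delta_{k,0}$. Hence the classes $[y]$ define an element of the source of \eqref{eq_map}. Its image is nonzero by Lemma \ref{lem_mass} (ii).
\end{proof}

\section{Gutt-Hutchings capacities}

\subsection{Axioms and basic properties}

We use the following part of \cite{GH} Theorem 1.1, in which $X$ and $X'$ are smooth star-shaped domains in $\C^n$.
\begin{itemize}
\item $c^\GH_k(rX)=r^2c_k^\GH(X)$ for $r>0$.
\item $c^\GH_k(X)\le c_k^\GH(X')$ if $X$ embeds symplectically into $X'$.
\item If the Reeb flow on $\del X$ is nondegenerate, then $c_k^\GH(X)$ is the period of a closed Reeb orbit of Conley-Zehnder index $2k+n-1$.
\end{itemize}
In particular $c_k^\GH>0$. As in \cite{GH} Remark 1.3, the capacity of a nonsmooth star-shaped set is the supremum of the capacities of smooth star-shaped domains which embed into it. The first two properties persist.

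By a \emph{body} we mean a compact convex set $K\subset\R^n$ with $0$ in its interior, and we write $X_K:=\mu^{-1}(K)$. The first two properties imply that $c_k^\GH(X_K)$ is continuous in $K$ for the Hausdorff distance. Likewise $c_k^\GH$ is continuous under smooth perturbations of a star-shaped domain.

We also use the mean index $\Delta(\Phi)\in\R$ of a path $\Phi:[0,T]\to\mathrm{Sp}(2l)$ starting at the identity. It has the following properties (\cite{SZ} Section 3).
\begin{itemize}
\item[(a):] $\Delta$ is continuous and additive under direct sums. Along a closed orbit it depends only on the homotopy class of the trivialization. The path $\mathrm{diag}(e^{2\pi iv_jt/T})$ has mean index $2\sum_jv_j$.
\item[(b):] Up to sign, $e^{\pi i\Delta(\Phi)}$ is a product of some of the eigenvalues of $\Phi(T)$, listed with multiplicity.
\item[(c):] $|\Delta(\Phi)-\CZ(\Phi)|\le l$ if $1$ is not an eigenvalue of $\Phi(T)$.
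\end{itemize}

\subsection{Orbits which represent the capacities}

The next lemma translates the third axiom into moment coordinates. Its ingredients are known: see \cite{GG} for the treatment of degenerate orbits, and \cite{CE} Section 5 for the factorization of the linearized flow.

\begin{lem}\label{lem_orbit}
Let $\Omega\in\mathscr S^n$ and $T:=c_k^\GH(X_\Omega)$. There is a point $p\in\Omega$ with $f(p)=1$ such that $v:=T\nabla f(p)$ satisfies
\[
v_j\in\Z\ \text{ whenever }p_j>0,\qquad k\le\sum_jv_j\le k+n-1 .
\]
\end{lem}

\begin{proof}
The Reeb flow of a star-shaped boundary extends to the Hamiltonian flow $\varphi^t$ of the function which is homogeneous of degree two and equals $1$ on the boundary. This flow preserves the radial and the Reeb vector fields, which span the symplectic complement of the contact structure. By (a), the mean index of a closed Reeb orbit is therefore that of the path $d\varphi^t$ in $\mathrm{Sp}(2n)$.

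Approximate $X_\Omega$ in the $C^\infty$-topology by nondegenerate domains. By (c) with $l=n-1$, the orbits given by the third axiom have mean index in $[2k,2k+2n-2]$. A subsequence of them converges to a closed orbit on $\del X_\Omega$ of period $T$, with mean index in the same interval. Let $z$ be a point of this orbit and put $p:=\mu(z)$.

For $X_\Omega$ we have $\varphi^t(z)_j=e^{2\pi it\,\del_jf(\mu(z))}z_j$. Thus $\varphi^T(z)=z$ gives $v_j\in\Z$ whenever $p_j>0$. Differentiating, we get $d\varphi^t_z=R_t(I+tN)$, where
\[
R_t:=\mathrm{diag}(e^{2\pi iv_jt/T}),\qquad (N\zeta)_j:=2\pi i\,z_j\,d(\del_jf\circ\mu)_z(\zeta).
\]
The map $N$ factors through $d\mu_z$ and takes values in $\ker d\mu_z$, so $N^2=0$. Also $R_TN=N=NR_T$, since $R_T$ is the identity on each coordinate with $z_j\ne0$. Hence the symplectic paths $t\mapsto R_t(I+\sigma tN)$, $0\le\sigma\le1$, all end at matrices with the same eigenvalues. By (b) and continuity they have the same mean index. Taking $\sigma=0$ shows that it is $2\sum_jv_j$.
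\end{proof}

\begin{cor}\label{cor_body}
For every body $K$ there are $p\in K\cap(\R_{\ge0})^n$ and $v\in\R^n$ such that
\[
c_k^\GH(X_K)=v\cdot p=\max_{x\in K}v\cdot x,\qquad v_j\in\Z\ \text{ whenever }p_j>0,\qquad\sum_jv_j\ge k .
\]
\end{cor}

\begin{proof}
If $\del K$ is smooth, apply Lemma \ref{lem_orbit} to the gauge function $f$ of $K$. It satisfies $\nabla f(p)\cdot p=f(p)$, and $\nabla f(p)\cdot x\le f(x)$ by convexity. In general, approximate $K$ by smooth bodies. They contain a fixed ball around $0$ and have bounded capacities, so the vectors $v$ are bounded. All three conditions pass to a limit of the pairs $(p,v)$.
\end{proof}

\subsection{Estimates of the capacities}

For the lower bound we use two standard devices: the embedding of balls into products of annuli (cf.\ \cite{Traynor}), and the continuity of a capacity played against the smallness of an action spectrum (cf.\ \cite{EH}). They are applied to the shadow cast by a thin body when a light is placed on the diagonal. The upper bound is \cite{GH} Lemma 1.19; we include a proof, since it follows quickly from Lemma \ref{lem_orbit}.

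\begin{thm}\label{thm_GH}
Every $\Omega\in\mathscr S^n$ satisfies $ka(\Omega)\le c^\GH_k(X_\Omega)\le(k+n-1)a(\Omega)$.
\end{thm}

\begin{proof}
\emph{Lower bound.} Take any $w\in(\R_{>0})^n$ with $f(w)<1$, and put $\alpha:=\min_jw_j$ and $d:=(\alpha,\ldots,\alpha)$. As $\alpha$ can be arbitrarily close to $a(\Omega)$, it suffices to prove $c_k^\GH(X_\Omega)\ge k\alpha$.

For small $\ep>0$ the body $K:=\{tw\mid0\le t\le1\}+[-\ep,\ep]^n$ satisfies $X_K\subset X_\Omega$. For $s\ge0$, put
\[
K_s:=\{x+t(x-d)\mid x\in K,\ 0\le t\le s\},\qquad T(s):=c_k^\GH(X_{K_s}).
\]
The set $K_s-d=\bigcup_{1\le\lambda\le1+s}\lambda(K-d)$ is convex, so $(K_s)_{s\ge0}$ is a continuous family of bodies with $K_0=K$. Thus $T$ is continuous and $T(0)\le c_k^\GH(X_\Omega)$.

We claim that $T(s)\to\infty$. The body $K_s$ contains the cube $w+s(w-d)+[0,s\ep]^n$, which lies in $(\R_{>0})^n$ because $w-d$ has nonnegative entries. So $X_{K_s}$ contains a product of $n$ annuli of area $s\ep$. A disk of area $s\ep/2$ embeds symplectically into each annulus, and hence a ball of capacity $s\ep/2$ embeds into $X_{K_s}$. This proves the claim.

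Next we claim that $T$ takes only countably many values below $k\alpha$. Suppose $T(s)<k\alpha$. Take $p$ and $v$ from Corollary \ref{cor_body} for $K_s$, and write $p=x+t(x-d)$ with $x\in K$ and $t\ge0$. Then
\[
v\cdot x\le T(s)<k\alpha\le v\cdot d .
\]
If $t>0$, this gives $T(s)=v\cdot x+t\,v\cdot(x-d)<v\cdot x$, which is absurd. So $p\in K$. With $J:=\{j\mid p_j>0\}$, it follows that
\[
T(s)=\max\Big\{\sum_{j\in J}v_ju_j\ \Big|\ u\in K,\ u_j=0\text{ for }j\notin J\Big\}.
\]
The right side depends only on $J$ and on the integers $(v_j)_{j\in J}$, which proves the claim.

If $T(0)<k\alpha$, then by the first claim and continuity $T$ takes every value in $(T(0),k\alpha)$. This contradicts the second claim. Therefore $c_k^\GH(X_\Omega)\ge T(0)\ge k\alpha$.

\emph{Upper bound.} For an integer $L\ge1$, consider the power mean
\[
g_L(x):=\Big(\frac1n\sum_j\Big(x_j+\frac{x_1+\cdots+x_n}{L}\Big)^{-L}\Big)^{-1/L}.
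\]
On $(\R_{\ge0})^n\setminus\{0\}$ it is smooth, positive, concave and homogeneous of degree one. The last two properties give $\sum_j\del_jg_L\ge g_L(1,\ldots,1)\ge1$. By Lemma \ref{lem_orbit}, the toric domain over $\{g_L\le1\}$ has $c_k^\GH\le k+n-1$. Scaling and monotonicity now give
\[
c_k^\GH(X_\Omega)\le(k+n-1)\max_\Omega g_L .
\]
As $L\to\infty$, the functions $g_L$ converge to $\min_jx_j$ uniformly on $\Omega$.
\end{proof}

Dividing the inequalities of Theorems \ref{thm_chain} and \ref{thm_GH} by $k$, we obtain the asymptotic formulas.

\begin{cor}
For every $\Omega\in\mathscr S^n$,
\[
\lim_{k\to\infty}\frac{c_k^\GH(X_\Omega)}{k}=\max_{x\in\Omega}\,\min_jx_j .
\]
If $n=2$, then $c_k(\Omega)/k$ converges to the same number.
\end{cor}

\end{document}
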